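\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}

\title{Indefinite Neumann problems with positive average:\\
a short proof via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Boscaggin and Garrione on positive Neumann solutions to
$$
u'' + \big(\lambda a^+(t) - \mu a^-(t)\big) g(u) = 0, \quad t \in [0,T],
$$
where $g(u)$ is superlinear at zero and decreasing at infinity, and the weight may have (small) positive mean. The proof applies the intermediate value theorem to $u'(T)$, regarded as a function of $u(0)$. It uses neither planar topology nor degree theory, and it shows that the result for weights with small mean holds with no restriction on the number of sign changes.
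\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 34B15; 34B18; 34B08.}\\
{\footnotesize \textbf{Keywords}. Indefinite weight; Neumann problem; Positive solutions; Shooting method.}

\section{Introduction and statement of the main result}

This note is concerned with the Neumann problem
\begin{equation}\label{problem}
\left\{
\begin{array}{l}
u'' + q(t) g(u) = 0, \qquad t \in [0,T], \vspace{0.2cm}\\
u'(0) = u'(T) = 0,
\end{array}
\right.
\end{equation}
for a weight $q \in L^1(0,T)$ and a nonlinearity $g \in C^1([0,+\infty[\,)$ such that
\begin{equation}\label{gpos}
g(0) = 0, \qquad g(u) > 0 \;\mbox{ for } u > 0.
\end{equation}
Solutions are meant in the Carath\'eodory sense, and are called \emph{positive} if $u(t) > 0$ on the whole of $[0,T]$.
\smallbreak
The mean value of the weight enters the problem through the identity
\begin{equation}\label{mean}
\int_0^T q(t)\,dt = -\int_0^T g'(u(t)) \left(\frac{u'(t)}{g(u(t))}\right)^2 dt,
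\end{equation}
satisfied by every positive solution (see \cite{BanPozTes88,BosZan12,BosZan15}). If $g' > 0$ on $]0,+\infty[\,$, it forces a nontrivial weight to have negative mean, and most of the literature assumes this. For instance, when $g(u)$ is superlinear at zero and sublinear at infinity, pairs of positive solutions for large weights with negative mean were found by variational methods in \cite{BosZan12} (for the periodic problem) and by coincidence degree in \cite{BosFelZan16}.
\smallbreak
Boscaggin and Garrione \cite{BosGarPos} showed that zero and small positive means are also admissible if, for some $r, R > 0$,
\begin{equation}\label{gzero}
g'(u) > 0 \;\mbox{ for } 0 < u < r, \qquad \lim_{u \to 0^+} g'(u) = 0,
\end{equation}
and
\begin{equation}\label{ginf}
g'(u) < 0 \;\mbox{ for } u > R, \qquad \lim_{u \to +\infty} g'(u) = 0.
\end{equation}
To state their result, fix $a \in L^1(0,T)$ whose positive and negative parts satisfy $\int_0^T a^+ > 0$ and $\int_0^T a^- > 0$. For $\lambda, \mu > 0$, set
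\begin{equation}\label{weight}
q(t) = \lambda a^+(t) - \mu a^-(t), \qquad
\mu_0(\lambda) = \lambda\,\frac{\int_0^T a^+(t)\,dt}{\int_0^T a^-(t)\,dt},
\end{equation}
so that
\begin{equation}\label{average}
-\int_0^T q(t)\,dt = \big(\mu - \mu_0(\lambda)\big) \int_0^T a^-(t)\,dt.
\end{equation}
In \cite{BosGarPos} the weight is required to have a single change of sign: for some $\tau \in [0,T]$,
\begin{equation}\label{onechange}
a(t) \geq 0 \;\mbox{ a.e. in } [0,\tau], \qquad a(t) \leq 0 \;\mbox{ a.e. in } [\tau,T].
\end{equation}
We prove the following.

\begin{theorem}\label{thmain}
Let $g(u)$ satisfy \eqref{gpos}, \eqref{gzero} and \eqref{ginf}, and let $q(t)$ be as in \eqref{weight}.
\begin{itemize}
\item[(i)] For every $\lambda > 0$ there are $0 < \mu_-(\lambda) < \mu_0(\lambda) < \mu_+(\lambda)$ such that \eqref{problem} has at least one positive solution if $\mu = \mu_0(\lambda)$, and at least two if $\mu \in \,]\mu_-(\lambda),\mu_+(\lambda)[\,$ and $\mu \neq \mu_0(\lambda)$.
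\item[(ii)] If \eqref{onechange} holds, there is $\lambda^* > 0$, depending only on $g(u)$ and $a^+(t)$, such that one can take $\mu_+(\lambda) = +\infty$ for every $\lambda > \lambda^*$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{BosGarPos}, except that there \eqref{onechange} is assumed for part (i) as well. Part (ii), as far as $\mu > \mu_0(\lambda)$ is concerned, also follows from \cite{BosFelZan16}.
\smallbreak
The original proof, to our knowledge the only one so far, passes to the variable $x = -\int_1^u ds/g(s)$ of \cite{BosZan15} and intersects two planar curves, obtained by shooting from $t = 0$ and from $t = T$. It relies on an asymptotic lemma from \cite{BosZan15}, on a version of the Jordan Curve Theorem and on the study of the tails of the curves in \cite{BosGarMul}. Moreover, $x(t)$ blows up when $u(t)$ reaches zero, so that one of the curves may break and has to be repaired.

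Here we keep the unknown $u$, extend $g(u)$ by zero and shoot only from $t = 0$. The final slope $u'(T)$ is then a continuous function of $u(0) \in \,]0,+\infty[\,$, and the solutions which reach zero simply make it negative. The sign of this function near $0$ and near $+\infty$ comes from a single estimate: along small solutions and along large ones, $g(u(t))$ stays above half of its maximum. The intermediate value theorem does the rest.
\smallbreak
Several ingredients are borrowed. The extension by zero is a usual device (see, e.g., \cite{FelSov18}), and so is counting the sign changes of the final slope (see \cite{Xia26} for a recent instance). Formula \eqref{key} below is the computation behind \eqref{mean}. Lemma \ref{ends} takes the place of \cite[Lemma 5]{BosZan15} and \cite[Lemma 3.5]{BosGarMul}, and the comparison between the values of $g(u(t))$ in its proof is in the spirit of the regular oscillation condition of \cite{BosFelZan16}. The concavity estimate for large $\lambda$ is a variant of those in \cite{BosGarPos,FelSov18}. None of these results is used as a black box.
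\smallbreak
Section \ref{secproof} contains the whole proof. Section \ref{secremarks}, which is not needed for it, records two variants.

\section{Proof of Theorem \ref{thmain}}\label{secproof}

Throughout the section, $\lambda > 0$ is fixed and we write $\mu_0 = \mu_0(\lambda)$.

\subsection{The shooting function}

Set $g(u) = 0$ for $u < 0$. By \eqref{gpos}, \eqref{gzero} and \eqref{ginf}, the extended function is of class $C^1$ on $\RR$, and both $g$ and $g'$ are bounded. Since $g$ is globally Lipschitz continuous, every Cauchy problem for $u'' + q(t)g(u) = 0$ has a unique solution on $[0,T]$, which depends continuously, in the $C^1$-norm, on the initial data and on $\mu$. This standard fact (see \cite[Section I.5]{Hal80}) is all we need from the theory of ODEs.

For $c \geq 0$, let $u(t)$ be the solution with
$$
u(0) = c, \qquad u'(0) = 0,
$$
and define
$$
F_\mu(c) = u'(T).
$$
The map $(c,\mu) \mapsto F_\mu(c)$ is continuous.

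\begin{lemma}\label{crossing}
If $c > 0$ and $u(t)$ vanishes somewhere in $[0,T]$, then $F_\mu(c) < 0$. Hence, each zero $c > 0$ of $F_\mu$ gives a positive solution to \eqref{problem}, with $u(0) = c$.
\end{lemma}

\begin{proof}
Let $t_0$ be the first zero of $u(t)$. Then $u'(t_0) < 0$, since $u'(t_0) = 0$ would give $u \equiv 0$ by uniqueness. On $[t_0,T]$, the affine function $u'(t_0)(t - t_0)$ is nonpositive, so it solves the equation and, by uniqueness again, coincides with $u(t)$. Thus $F_\mu(c) = u'(t_0) < 0$.
\end{proof}

\subsection{Small and large initial values}

\begin{lemma}\label{ends}
\begin{itemize}
\item[(a)] For fixed $\mu \neq \mu_0$, the number $F_\mu(c)$ has the sign of $\mu - \mu_0$ both for all small and for all large $c > 0$.
\item[(b)] $F_{\mu_0}(c)$ is negative for all small $c > 0$ and positive for all large $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\mu > 0$ and, for $c > 0$, set
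$$
K = \int_0^T \vert q(t) \vert\,dt, \qquad
M = \max_{t \in [0,T]} g(u(t)) > 0, \qquad
\epsilon = \max_{t \in [0,T]} \vert g'(u(t)) \vert.
$$
Integrating the equation gives
\begin{equation}\label{slope}
\vert u'(t) \vert \leq KM \quad \mbox{ on } [0,T].
\end{equation}
As $c \to 0^+$, we have $u \to 0$ uniformly, by continuous dependence. As $c \to +\infty$, we have $u \to +\infty$ uniformly, because $u(t) \geq c - TK \sup g$. In both cases $\epsilon \to 0$, and we take $c$ so small or so large that $\epsilon KT \leq 1/2$.

By \eqref{slope}, the derivative of $t \mapsto g(u(t))$ is bounded in absolute value by $\epsilon KM$. Hence
$$
g(u(t)) \geq M - \epsilon KMT \geq M/2 \quad \mbox{ on } [0,T].
$$
In particular $u(t)$ is positive, and $w = u'/g(u)$ is absolutely continuous, with $\vert w \vert \leq 2K$. Since $w(0) = 0$ and $w' = -q - g'(u)w^2$, an integration and \eqref{average} yield
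\begin{equation}\label{key}
\frac{F_\mu(c)}{g(u(T))} = (\mu - \mu_0) \int_0^T a^-(t)\,dt - \int_0^T g'(u(t))\,w(t)^2\,dt.
\end{equation}
The last integral is at most $4K^2T\epsilon$ in absolute value, so it tends to zero both as $c \to 0^+$ and as $c \to +\infty$. This proves (a).

For (b), note that $w \not\equiv 0$, as otherwise $q = 0$ almost everywhere. By \eqref{gzero} and \eqref{ginf}, the last integral in \eqref{key} is therefore positive for small $c$, when $0 < u(t) < r$ on $[0,T]$, and negative for large $c$, when $u(t) > R$ on $[0,T]$.
\end{proof}

\subsection{The conclusion}

By Lemma \ref{ends}(a) and the intermediate value theorem, if $F_\mu(c)$ and $\mu - \mu_0$ have opposite signs for some $c > 0$, then $F_\mu$ vanishes both in $]0,c[\,$ and in $]c,+\infty[\,$. In view of Lemma \ref{crossing},
\begin{equation}\label{criterion}
(\mu - \mu_0) F_\mu(c) < 0 \;\mbox{ for some } c > 0
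\quad \Longrightarrow \quad
\mbox{\eqref{problem} has two positive solutions.}
\end{equation}

\begin{proof}[Proof of (i)]
By Lemma \ref{ends}(b), there are $0 < c_1 < c_2$ such that
$$
F_\mu(c_1) < 0 < F_\mu(c_2)
$$
for $\mu = \mu_0$. Thus $F_{\mu_0}$ vanishes between $c_1$ and $c_2$, and we have a positive solution for $\mu = \mu_0$. By continuity, both inequalities persist for $\mu$ in an interval $]\mu_-(\lambda),\mu_+(\lambda)[\,$ containing $\mu_0$, with $\mu_-(\lambda) > 0$. Now apply \eqref{criterion}, with $c = c_1$ if $\mu > \mu_0$ and with $c = c_2$ if $\mu < \mu_0$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may take as $\tau$ in \eqref{onechange} the least number such that $a^+(t) = 0$ a.e. in $[\tau,T]$; it is positive and depends only on $a^+(t)$. Define
$$
m(t) = \min_{1 - t/\tau \,\leq\, s \,\leq\, 1} g(s), \qquad
\lambda^* = \left( \int_0^\tau (\tau - t)\, a^+(t)\, m(t)\,dt \right)^{-1}.
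$$
Since $m(t)$ is continuous on $[0,\tau]$ and positive for $t < \tau$, we have $0 < \lambda^* < +\infty$.

Let $\lambda > \lambda^*$, $\mu > \mu_0$ and $c = 1$. On $[0,\tau]$, the solution $u(t)$ is concave and nonincreasing. If it were positive there, we would have $1 - t/\tau \leq u(t) \leq 1$ on $[0,\tau]$, and Taylor's formula would give
$$
0 < u(\tau) = 1 - \lambda \int_0^\tau (\tau - t)\, a^+(t)\, g(u(t))\,dt \leq 1 - \frac{\lambda}{\lambda^*} < 0.
$$
So $u(t)$ vanishes somewhere, and $F_\mu(1) < 0$ by Lemma \ref{crossing}. By \eqref{criterion}, there are two positive solutions for every $\mu > \mu_0$.
\end{proof}

\section{Some further remarks}\label{secremarks}

\begin{remark}
\textbf{Large $\lambda$ and several sign changes.}
In part (ii), condition \eqref{onechange} can be replaced by the hypothesis used in \cite{BosFelZan16}, namely that $a(t) \geq 0$ a.e. in some interval $I = [t_0 - h, t_0 + h] \subset [0,T]$ with $\int_I a > 0$. The threshold then depends only on $g(u)$ and on the restriction of $a^+(t)$ to $I$. Indeed, set
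$$
\delta(t) = 1 - \frac{\vert t - t_0 \vert}{h}, \qquad
m(t) = \min_{\delta(t) \leq s \leq 2} g(s), \qquad
\lambda^* = \frac{2}{h \int_I \delta(t) a^+(t) m(t)\,dt},
$$
and let $\lambda > \lambda^*$, $\mu > \mu_0(\lambda)$. The value $u(t_0)$ is continuous in $c$, vanishes for $c = 0$ and tends to $+\infty$ with $c$, so we can choose $c > 0$ with $u(t_0) = 1$. If $u(t)$ were positive on $I$, concavity would give $\delta(t) \leq u(t) \leq 2$ there, whence
$$
0 < u(t_0 - h) + u(t_0 + h) = 2 - \lambda h \int_I \delta(t) a^+(t) g(u(t))\,dt \leq 2 - \frac{2\lambda}{\lambda^*} < 0.
$$
Thus $F_\mu(c) < 0$ by Lemma \ref{crossing}, and \eqref{criterion} applies.
\end{remark}

\begin{remark}
\textbf{Other behaviours at infinity.}
Suppose that \eqref{ginf} is weakened to $g'(u) \to 0$ as $u \to +\infty$. Then $g'$ is still bounded, while $g$ need not be. The boundedness of $g$ served only to show that $u \to +\infty$ uniformly as $c \to +\infty$, and this remains true: there is $C > 0$ such that $TKg(s) \leq s/4 + C$ for $s \geq 0$, so that, by \eqref{slope}, the number $D = \max_{[0,T]} \vert u - c \vert$ satisfies $D \leq (c + D)/4 + C$, that is, $D \leq (c + 4C)/3$.

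The only part of Lemma \ref{ends} which is lost is thus the sign of $F_{\mu_0}(c)$ for large $c$, and this was not used for $\mu > \mu_0$. Hence there are still two positive solutions for every $\lambda > 0$ and every $\mu \in \,]\mu_0(\lambda),\mu_+(\lambda)[\,$, for a suitable $\mu_+(\lambda) > \mu_0(\lambda)$; under \eqref{onechange}, one can take $\mu_+(\lambda) = +\infty$ for $\lambda > \lambda^*$. This contains the statement on eventually increasing nonlinearities given in \cite[Section 3]{BosGarPos}.
\end{remark}

\end{document}
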